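\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Differential tests and the mean value inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a plurisubharmonic function has a $\mathcal C^2$ test from above at almost every point. The argument rests on one application of the mean value inequality and on the regularity of Lebesgue measure. It uses no regularization, no Jacobians and no density theorem, and it applies to all subharmonic functions. We also note that the exceptional set can have full Hausdorff dimension.
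\end{abstract}
\maketitle

\section{Introduction}

Tests from above are the basic tool of the viscosity theory of complex Monge-Amp\`ere equations (see \cite{EGZ11}, \cite{Zer13}). That theory examines a plurisubharmonic function only at the points where some $\mathcal C^2$ function touches it from above, so one would like to know how many points are left out. The problem of describing them was raised in \cite{DGZ16} (Question 39). S.~Dinew and \.Z.~Dinew, adapting an argument of Trudinger \cite{Tru89}, gave the following answer:

\begin{theorem}[\cite{DD16}, Theorem 29]\label{psh}
A plurisubharmonic function on a domain $\Omega\subset\mathbb C^n$ allows a differential test from above at Lebesgue almost every point of $\Omega$.
\end{theorem}

The purpose of this note is to prove Theorem \ref{psh} by elementary means. The results of \cite{DD16} on minimum sets and on lower tests are separate from it and are not treated here.

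The proof in \cite{DD16} reduces to bounded functions and regularizes them by sup-convolution. It then uses Alexandrov's differentiability theorem, the Alexandrov maximum principle and a comparison of the real and complex Monge-Amp\`ere operators. It ends with a passage to the limit in the contact sets and the Lebesgue density theorem.

A shorter route is offered by the sliding paraboloids of Cabr\'e \cite{Cab97} and Savin \cite{Sav07}, where the area formula is applied to the map sending a contact point to the vertex of its paraboloid. For a smooth subharmonic function the Jacobian of this map is at most $1$ (see \cite{WZ11} and, for a concise account, Lemma 4.1 in \cite{Cas26}). This is the simplest earlier approach known to us. To reach Theorem \ref{psh} with it, one still has to truncate and smooth the function, estimate the Jacobian, apply the area formula, and take a limit of contact sets.

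We keep the paraboloids but work with the given function, which may be discontinuous and unbounded, and we never differentiate it. There are two steps:
\begin{itemize}
\item By the mean value inequality, two paraboloids of the same opening that touch at nearby points have nearby vertices, uniformly in the opening (Proposition \ref{vertices}).
\item Steep paraboloids with vertices in a compact set $K$ of non-contact points must touch near $K$ but outside $K$. So the measure of $K$ is at most a fixed multiple of the measure of an arbitrarily thin collar around $K$, and hence is zero (Theorem \ref{main}).
\end{itemize}

Both steps have antecedents. The closest is Lemma 3.1 of De Silva and Savin \cite{DS18}, which gives the inequality of the first step for a wide class of continuous supersolutions. They prove it with a barrier on an annulus, and obtain contact sets of large measure from it by a second barrier and a Calder\'on-Zygmund iteration. In the nonlocal ABP estimate of Caffarelli and Silvestre \cite{CS09}, slopes near a contact point are controlled through an integral inequality and the bounds are summed over cubes. Attaching the sliding functions to the set whose measure is to be bounded is done in \cite{IS16} and \cite{Mo18}. What we contribute is the direct derivation of the first step from the mean value inequality, and the collar argument, which replaces both the iteration and the density theorem.

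Finally, the examples in \cite{DD16} have non-contact sets of Hausdorff dimension greater than $2n-1$, and the largest possible dimension is asked for there. A classical construction on the real line shows that it is $2n$ (Proposition \ref{dimension}).

\section{Preliminaries}

\subsection{Notions from potential theory}
We write $\lambda$ for the Lebesgue measure, $B(x,r)$ for the closed ball in $\mathbb R^d$ with center $x$ and radius $r$, and $\langle\cdot,\cdot\rangle$ for the real inner product.

\begin{definition}
A function $u:\Omega\to[-\infty,\infty)$ on a domain $\Omega\subset\mathbb R^d$ is subharmonic if it is upper semicontinuous, is not identically $-\infty$, and satisfies
\begin{equation}\label{mean}
u(x)\leq\frac{1}{\lambda(B(x,r))}\int_{B(x,r)}u\,d\lambda\qquad\text{whenever } r>0,\ B(x,r)\subset\Omega.
\end{equation}
\end{definition}

We use two textbook facts (see \cite{Kli91}, Chapter 2). A subharmonic function is finite almost everywhere. A plurisubharmonic function on a domain in $\mathbb C^n=\mathbb R^{2n}$ (as usual, not identically $-\infty$) is subharmonic.

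\subsection{Viscosity notions}

\begin{definition}
A differential test from above for $u$ at $x$ is a function $q$, of class $\mathcal C^2$ near $x$, such that $u-q$ has a local maximum at $x$. The points at which there is no such $q$ form the upper non-contact set of $u$.
\end{definition}

Let $u$ be subharmonic in $\Omega$ and fix a closed ball $D\subset\Omega$. For an integer $k\geq1$ and a point $y\in D$, called the {\it vertex}, put
$$T_k(y)=\{x\in D\ |\ u(x)-k|x-y|^2\geq u(w)-k|w-y|^2\ \text{ for all } w\in D\}.$$
An upper semicontinuous function attains its maximum on $D$, so $T_k(y)$ is nonempty. Since $u\not\equiv-\infty$ on $D$, the function $u$ is finite on $T_k(y)$.

\begin{remark}\label{closed}
The set $E_k=\bigcup_{y\in D}T_k(y)$ is closed. Indeed, let $x_j\in T_k(y_j)$ and $x_j\to x$. Along a subsequence $y_j\to y\in D$, and $u(x)\geq\limsup u(x_j)$ gives $x\in T_k(y)$.
\end{remark}

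\section{Results}

\subsection{The measure of the non-contact set}
We keep the notation above and set $L=8\cdot4^d$. The important feature of the next estimate is that it does not depend on $k$.

\begin{proposition}\label{vertices}
Let $x_1\in T_k(y_1)$ and $x_2\in T_k(y_2)$. If $r>0$, $|x_1-x_2|\leq r$ and $B(x_1,4r)\subset D$, then $|y_1-y_2|\leq Lr$.
\end{proposition}

\begin{proof}
For $i=1,2$ let $q_i(w)=k|w-y_i|^2+c_i$, with $c_i$ chosen so that $q_i(x_i)=u(x_i)$. Then $q_i\geq u$ on $D$. The function $q_1(w)-k|w-x_1|^2$ is affine, so the mean of $q_1$ over $B=B(x_1,4r)$ is at most $u(x_1)+16kr^2$. By (\ref{mean}),
\begin{equation}\label{upper}
\frac{1}{\lambda(B)}\int_B(q_1-u)\,d\lambda\leq16kr^2.
\end{equation}

We may assume $y_1\neq y_2$. Put $e=(y_2-y_1)/|y_2-y_1|$. The difference $q_1-q_2$ is affine with gradient $2k(y_2-y_1)$, and it is nonnegative at $x_2$, where $q_2=u$. Hence for $w$ in the ball $B'=B(x_2+2re,r)\subset B$,
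$$q_1(w)-u(w)\geq q_1(w)-q_2(w)\geq2k\langle y_2-y_1,w-x_2\rangle\geq2kr|y_1-y_2|.$$
As $q_1-u\geq0$ on $B$ and $\lambda(B')=4^{-d}\lambda(B)$, inequality (\ref{upper}) gives $4^{-d}\cdot2kr|y_1-y_2|\leq16kr^2$, which is the claim.
\end{proof}

The following statement, with $d=2n$, contains Theorem \ref{psh}.

\begin{theorem}\label{main}
A subharmonic function $u$ on a domain $\Omega\subset\mathbb R^d$ allows a differential test from above at almost every point of $\Omega$.
\end{theorem}

\begin{proof}
The interiors of countably many closed balls $D\subset\Omega$ cover $\Omega$, so we fix one such ball. At a point of $T_k(y)\cap\Int D$ the function $q(w)=k|w-y|^2$ is a test from above. It therefore suffices to show that
$$N=\Int D\setminus\bigcup_{k\geq1}E_k$$
has measure zero. By Remark \ref{closed} this is a Borel set, and up to a null set it is the union of the Borel sets $N\cap\{u\geq-m\}$, $m\in\mathbb N$. By inner regularity we need only prove that $\lambda(K)=0$ for each nonempty compact $K\subset N$ on which $u$ is bounded below.

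Let $0<5\delta<\dist(K,\partial D)$ and consider the open collar
$$G_\delta=\{x\in\mathbb R^d\ |\ 0<\dist(x,K)<\delta\}.$$
Choose $k$ with $k\delta^2>\max_Du-\inf_Ku$. If $y\in K$ and $x\in T_k(y)$, then taking $w=y$ in the definition of $T_k(y)$ gives
$$k|x-y|^2\leq u(x)-u(y)<k\delta^2.$$
Also $x\notin K$, because $x\in E_k$. Thus $\emptyset\neq T_k(y)\subset G_\delta$ for every $y\in K$.

Partition $G_\delta$ into countably many half-open dyadic cubes $Q$ of diameter at most $\delta$. By what we have just shown, the sets
$$K_Q=\{y\in K\ |\ T_k(y)\cap Q\neq\emptyset\}$$
cover $K$. Since $B(x,4\delta)\subset D$ for $x\in G_\delta$, Proposition \ref{vertices} applies with $r=\diam Q$ and gives $\diam K_Q\leq L\diam Q$. So $K_Q$ lies in a cube of side $L\diam Q$, whose measure is $(L\sqrt d)^d\lambda(Q)$. Summing over $Q$ we obtain
$$\lambda(K)\leq(L\sqrt d)^d\,\lambda(G_\delta).$$
As $\delta\to0^+$ the bounded sets $G_\delta$ decrease to the empty set. Hence $\lambda(K)=0$.
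\end{proof}

\subsection{The dimension of the non-contact set}
Theorem \ref{psh} cannot be improved in terms of Hausdorff dimension. To see this we integrate the classical example of a monotone function with infinite derivative on a prescribed null set (see \cite{RN55}, Chapter I).

\begin{proposition}\label{dimension}
There is a plurisubharmonic function of class $\mathcal C^1$ on $\mathbb C^n$ whose upper non-contact set has Hausdorff dimension $2n$.
\end{proposition}

\begin{proof}
Let $Z\subset\mathbb R$ be a null set of Hausdorff dimension $1$, for instance a union of Cantor sets of dimensions $1-1/j$, $j\geq2$. Choose open sets $U_j\supset Z$ with $\lambda(U_j)\leq2^{-j}$ and put
$$g(t)=\sum_{j=1}^\infty\lambda(U_j\cap(-\infty,t)),\qquad f(t)=\int_0^tg(s)\,ds.$$
The function $g$ is continuous and nondecreasing. Hence $\varphi(z)=f(\operatorname{Re}z_1)$ is $\mathcal C^1$ and convex, and in particular plurisubharmonic.

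Let $t\in Z$ and $m\in\mathbb N$. For small $h>0$ we have $[t-h,t+h]\subset U_1\cap\dots\cap U_m$, so
$$f(t+h)+f(t-h)-2f(t)=\int_0^h\bigl(g(t+s)-g(t-s)\bigr)\,ds\geq mh^2.$$
If $q$ were a test from above for $\varphi$ at a point $z$ with $\operatorname{Re}z_1=t$, the left hand side would be at most the corresponding second difference of $q$, which is $O(h^2)$. This is impossible, as $m$ is arbitrary. The non-contact set therefore contains $Z\times\mathbb R^{2n-1}$, which has dimension $2n$.
\end{proof}

\end{document}
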